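\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\a{\mathbf{a}}
\def\one{\mathbf{1}}
\def\dist{\operatorname{dist}}
\def\div{\operatorname{div}}

\title{Periodic Allen-Cahn systems without plane-like minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We study entire minimizers of the energy associated with the system
$$-\Delta u(x)+\nabla_uW(x,u(x))=0,\qquad x\in\R^n,$$
where $W$ is a smooth double well potential, periodic in $x$. When $u$ is scalar, it is known that for every hyperplane there is a minimizer whose interface stays at a bounded distance from it. We prove that for vector valued $u$ this fails in every dimension $n\ge2$, and that for $n\ge3$ there are potentials with nondegenerate wells which admit no plane-like minimizer in any direction.}

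\section{Introduction}

Let $n\ge2$. We are concerned with maps $u:\R^n\to\R^N$ solving
\begin{equation}\label{eq:sys}
-\Delta u(x)+\nabla_uW(x,u(x))=0,\qquad x\in\R^n,
\end{equation}
where the potential $W\in C^\infty(\R^n\times\R^N)$ has the following properties:
\begin{description}
\item[$(W_1)$] $W(x+z,\xi)=W(x,\xi)$ for all $z\in\Z^n$;
\item[$(W_2)$] $W$ vanishes when $\xi$ is one of two points $\a_-\ne\a_+$ and is positive otherwise, and the matrices $D^2_\xi W(x,\a_\pm)$ are positive definite;
\item[$(W_3)$] $\xi\cdot\nabla_\xi W(x,\xi)>0$ when $|\xi|$ is large enough.
\end{description}
The system describes the equilibria of a two phase material with a periodic microstructure and a vector order parameter. Its energy density is
$$\cL(u)=\tfrac12|\nabla u|^2+W(x,u).$$
A bounded solution $u$ is a {\it minimizer} if $\int_{\R^n}(\cL(u+\phi)-\cL(u))\,dx\ge0$ for every $\phi\in C_c^\infty(\R^n,\R^N)$. We call it {\it plane-like in the direction} $\nu\in S^{n-1}$ if, for some $M>0$,
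\begin{equation}\label{eq:plane}
|u(x)-\a_\pm|<|u(x)-\a_\mp|\quad\hbox{whenever }\pm x\cdot\nu>M.
\end{equation}
This is a weak requirement. It holds, for instance, if $u(x)\to\a_\pm$ uniformly as $x\cdot\nu\to\pm\infty$.

\smallskip
For $N=1$ the existence of such minimizers is well understood. J. Moser \cite{Mo} and V. Bangert \cite{B1} extended the Aubry-Mather theory to scalar periodic variational problems. L. Caffarelli and R. de la Llave \cite{CL} proved that a periodic surface energy has a minimizer within a bounded distance of any given hyperplane. E. Valdinoci \cite{V} obtained the corresponding theorem for scalar double well energies: there is a plane-like minimizer in every direction, with $M$ independent of $\nu$. The same holds for ferromagnetic Ising models \cite{CL2} and for nonlocal energies \cite{CV}. These minimizers are the basic objects in the study of the effective surface tension and of pinning, see \cite{CGN}, \cite{FM}, \cite{DNVV}, and of multi-transition solutions, see \cite{RS}.

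These proofs use the possibility of taking the maximum and the minimum of two competitors, which is lost when $N\ge2$. Part of the theory survives. R. Cristoferi, I. Fonseca, A. Hagerty and C. Popovici \cite{CFHP} showed that in the vector case the energy still homogenizes to a surface tension, defined in every direction by a cell formula. J. Byeon, P. Montecchiari and P. H. Rabinowitz \cite{BMR} found heteroclinic solutions on cylinders, which are minimal among maps on the same cylinder. On the other hand, the layered solutions of S. Alama, L. Bronsard and C. Gui \cite{ABG} and of M. Schatzman \cite{S} show that an interface of a system can carry an internal structure. To our knowledge it has remained open whether (\ref{eq:sys}) has plane-like minimizers in every direction, or even in a single one.

\smallskip
We answer both questions in the negative. In the two statements $N$ depends only on $n$.

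\begin{Theorem}\label{T:flat}
For every $n\ge2$ there is a potential satisfying $(W_1)$-$(W_3)$ such that (\ref{eq:sys}) has a plane-like minimizer in the direction $\nu$ if and only if $\nu\in\{\pm e_1,\dots,\pm e_n\}$.
\end{Theorem}

This is a counterpart, for interfaces, of the example of G. A. Hedlund \cite{H} on geodesics of a three dimensional torus (see also \cite{B2}), and we borrow from it the idea of making only the coordinate directions cheap. In Hedlund's example those directions do carry periodic minimizers. Our main result is that for interfaces they can be removed too.

\begin{Theorem}\label{T:main}
Let $n\ge3$ and let $\lambda:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a potential satisfying $(W_1)$-$(W_3)$ such that (\ref{eq:sys}) has no plane-like minimizer in any direction. Nevertheless, for each $j=1,\dots,n$ it has a minimizer $u$ with
$$u(x)\to\a_\pm\quad\hbox{as}\quad\pm x_j-\lambda(|x|)\to+\infty.$$
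\end{Theorem}

Thus the scalar theorem fails although the interfaces may deviate from a hyperplane as slowly as one wishes. For these potentials, a solution which is periodic along a rational hyperplane and connects $\a_-$ to $\a_+$ across it is never a minimizer in $\R^n$.

\smallskip
Let us describe the construction. We begin with a spin model on $\Z^n$ whose energy density dominates the $\ell^1$ norm of a discrete divergence. Subtracting this divergence gives a nonnegative renormalized energy. It vanishes on the interface lying along the graph of an integer valued function $h$, provided that
\begin{equation}\label{eq:flux}
\hbox{each partial difference of $h$ is the divergence of a bounded field.}
\end{equation}
For a function of one variable (\ref{eq:flux}) means that $h$ is bounded. In two variables it allows logarithmic peaks, and we find an $h$ for which every limit of translates is unbounded.

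We then reproduce the spin model exactly by a smooth potential. A spin configuration $\ell$ is encoded in a smooth function $f_\ell$, and we put $v_\ell=(1-m^{-2}\Delta)^{-1}f_\ell$. The exponential tails of $v_\ell$ create a long range interaction between the spins, which would destroy the degeneracy of the model. It cancels if $m^{-1}\nabla v_\ell$ is included among the unknowns: up to a divergence, the quadratic energy of the pair $(v_\ell,m^{-1}\nabla v_\ell)$ is the local quantity $\frac12|\nabla f_\ell|^2$.

Finally we add to the potential a nonnegative term that vanishes along the interfaces we wish to keep. A plane-like minimizer must have a limit of translates along which this term vanishes. By a unique continuation argument, that limit has the shape of one of the chosen interfaces.

\smallskip
Several ingredients have classical models. The cancellation of the tails is an identity of Bogomol'nyi type \cite{Bo}. The selection of an invariant set by a nonnegative potential goes back to R. Ma\~n\'e \cite{Ma}. The function $h$ is built like a Toeplitz sequence \cite{JK}, and lattice models with only nonperiodic ground states appear in the work of C. Radin \cite{Ra}. Apart from textbook facts, the only result we use is the polynomial inequality of \cite{BG}, stated in Section 3. Our $N$ is large and we have not tried to reduce it. We do not know whether Theorem \ref{T:main} holds for $n=2$.

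\section{The discrete problem}

Two sites $z,y\in\Z^n$ are {\it adjacent} if $|z-y|_\infty\le1$, and $D_kF(z)=F(z+e_k)-F(z)$. Let $\cB$ be the set of $n\times n$ integer matrices with entries in $[-K,K]$, where $K=K(n)$ is fixed in Lemma \ref{L:omega}. Let $*$ be a fixed element of $\cB$. Adding two further symbols, we get the set of labels $\cA=\cB\cup\{-,+\}$ and the compact space of {\it configurations}
$$\cX=\{\ell\in\cA^{\Z^n}\,|\,\hbox{no site labelled $+$ is adjacent to a site labelled $-$}\}.$$
The only configurations with no label in $\cB$ are the two {\it pure} ones, $\ell\equiv+$ and $\ell\equiv-$. We write $\pi\ell$ for the configuration obtained by replacing every label in $\cB$ with $*$.

For $\ell\in\cX$ set $b_z(\ell)=1$ if $\ell_z\in\cB$ and $b_z(\ell)=0$ otherwise. Define the matrix $S_\ell(z)$ to be $0$, $6I$ or $\ell_z$ according as $\ell_z=-$, $\ell_z=+$ or $\ell_z\in\cB$, and let $(\div S_\ell)^j=\sum_kD_kS_\ell^{jk}$. The energy at the site $z$ is
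$$H_z(\ell)=\max\{b_z(\ell),\,|\div S_\ell(z)|_1\}.$$
It depends only on the labels in the {\it block} $z+\{0,1\}^n$, and it vanishes if none of these is in $\cB$. For $p\in\{-1,1\}^n$ we have the renormalized energy
\begin{equation}\label{eq:ren}
H^p_z(\ell):=H_z(\ell)-p\cdot\div S_\ell(z)\ge0.
\end{equation}

We first construct the function $h$. Replacing $\lambda$ by a smaller function, we may assume $\lambda(t)\le\log(1+t)$. For Theorem \ref{T:flat} any such $\lambda$ can be taken.

\begin{Lemma}\label{L:h}
There are even integers $L_k\to\infty$ and functions $h:\Z^2\to\Z$, $F^1,F^2:\Z^2\to\Z^2$ such that, for $j=1,2$ and $k\ge1$:
\begin{itemize}
\item[$(i)$] $0\le h(z)\le\lambda(|z|)$, and $|h(z)-h(y)|\le1$ if $z,y$ are adjacent;
\item[$(ii)$] $D_jh=D_1F^j_1+D_2F^j_2$ and $|F^j|_\infty\le8$;
\item[$(iii)$] $|h(z+L_ke_j)-h(z)|\le1$ for all $z$, while the oscillation of $h$ on any square of side $2L_k$ is at least $k-1$;
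\item[$(iv)$] the functions $h(z+\cdot)-h(z)$, $z\in\Z^2$, have at most $27L_k^3$ distinct restrictions to $\{|y|_\infty\le L_k/2\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $L_0=1$ and $q_k=k2^k$. Choose $L_k$ to be a multiple of $2^{q_k+3}L_{k-1}$ with $\lambda(L_k/4)\ge k^2$. Writing $q=q_k$ and $L=L_{k-1}$, consider the pyramid
$$P(z)=\#\{1\le i\le q\,|\,z\in[-2^iL,2^iL)^2\}.$$
Let $P_k$ be the sum of its translates by the {\it centres} $(L_k/2,L_k/2)+L_k\Z^2$. These translates have disjoint supports. The function $P_k$ is $L_k$-periodic, takes values in $[0,q_k]$ and vanishes for $|z|_\infty<L_k/4$. It is constant on the cells of the grid $L_{k-1}\Z^2+[0,L_{k-1})^2$, and it varies by at most $1$ between points at distance at most $L_{k-1}$ in the norm $|\cdot|_\infty$. We define
$$\Theta=\sum_{k\ge1}2^{-k}P_k,\qquad h=\lfloor\Theta\rfloor,$$
the sum being locally finite. Denoting by $\Theta_{\le k}$ and $\Theta_{>k}$ the partial sums, we have
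\begin{equation}\label{eq:slow}
|\Theta_{>k}(z)-\Theta_{>k}(y)|\le2^{-k}\quad\hbox{if }|z-y|_\infty\le L_k,\quad k\ge0.
\end{equation}
For $|z|_\infty<L_{k+1}/4$ we have $\Theta(z)\le1+\dots+k\le k^2$. Together with (\ref{eq:slow}) for $k=0$, this gives $(i)$.

The first part of $(iii)$ follows from (\ref{eq:slow}) and the periodicity of $\Theta_{\le k}$. A square of side $2L_k$ contains a centre $c$ of $P_k$ together with $c'=c+\frac12L_ke_1$. At these two points $\Theta_{\le k-1}$ takes the same value, while $P_k(c)=q_k$ and $P_k(c')=0$. So $\Theta(c)-\Theta(c')\ge k-2^{-k}$, and $h(c)-h(c')\ge k-1$.

For $(iv)$, since $2^k\Theta_{\le k}$ is integer valued,
$$h=\big\lfloor\Theta_{\le k}+2^{-k}\lfloor2^k\Theta_{>k}\rfloor\big\rfloor.$$
The square $\{|y-z|_\infty\le L_k/2\}$ meets four cells of the grid of side $L_k$. On each of them $\lfloor2^k\Theta_{>k}\rfloor$ is constant, and by (\ref{eq:slow}) the four values differ by at most $1$. Up to an additive constant, $h$ is therefore determined on the square by $z$ modulo $L_k$, by one of the four values modulo $2^k$, and by three differences. This leaves at most $27\cdot2^kL_k^2\le27L_k^3$ possibilities.

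It remains to prove $(ii)$. The Lipschitz function
$$\tilde P(x)=\max\big\{0,\min\{q,\log_2(2^qL/|x|_\infty)\}\big\}$$
satisfies $|P-\tilde P|\le2$ on $\Z^2$ and $|\nabla\tilde P|\le2/\max\{1,|x|_\infty\}$ almost everywhere. Hence the function $\Psi_0(x)=x_2\tilde P(x)$ satisfies $|D_1\Psi_0|\le2$ and $|D_2\Psi_0-P|\le6$. Let $\Psi_k$ be the sum of its translates by the centres of $P_k$, and let $\Psi=\lfloor\sum_k2^{-k}\Psi_k\rfloor$. Then $|D_1\Psi|\le3$ and $|D_2\Psi-h|\le8$, so we can take $F^1=(h-D_2\Psi,D_1\Psi)$. The field $F^2$ is obtained by exchanging the two variables.
\end{proof}

From now on the two theorems are treated together. Write $z=(z',z_n)$. In the {\it flat case} ($n\ge2$) we let $h(z')\equiv0$. In the {\it rough case} ($n\ge3$) we let $h(z')$ be the function of $(z_1,z_2)$ given by Lemma \ref{L:h}. In both cases $D_jh=\sum_{k<n}D_kF^j_k$ for all $j<n$, with integers $|F^j_k|\le8$.

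\begin{Lemma}\label{L:omega}
For a suitable $K=K(n)$ there is $\omega\in\cX$ such that $\div S_\omega(z)=b_z(\omega)e_n$ for all $z$ and, with $t=z_n-h(z')$,
$$\omega_z=-\ \hbox{ if }t<0,\qquad\omega_z\in\cB\ \hbox{ if }0\le t\le5,\qquad\omega_z=+\ \hbox{ if }t\ge6.$$
\end{Lemma}

\begin{proof}
For $j,k<n$ define
$$S^{nn}=\min\{6,\max\{t,0\}\},\qquad S^{nk}=0,\qquad S^{jk}=6\delta_{jk}\one_{\{t\ge3\}}+6F^j_k(z')\one_{\{t=3\}}.$$
The function $A^j=\sum_{k<n}D_kS^{jk}$ vanishes unless $2\le t\le4$. Its sum along each vertical line is $6(-D_jh+\sum_{k<n}D_kF^j_k)=0$. Therefore
$$S^{jn}(z)=-\sum_{s<z_n}A^j(z',s)$$
vanishes unless $3\le t\le4$. The matrix $S$ has integer entries bounded by a constant $K(n)$. It equals $0$ for $t<0$ and $6I$ for $t\ge6$, and $\div S=\one_{\{0\le t\le5\}}e_n$. We put $\omega_z=S(z)$ for $0\le t\le5$. Since $t$ changes by at most $2$ between adjacent sites, $\omega\in\cX$.
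\end{proof}

Call this configuration $\omega^{n,+}$. Exchanging $+$ with $-$ and $S$ with $6I-S$ we obtain $\omega^{n,-}$. Exchanging the indices $j$ and $n$, both in $z$ and in $S$, we obtain $\omega^{j,\pm}$. Then
\begin{equation}\label{eq:cal}
H^p_z(\omega^{j,p_j})=0\quad\hbox{for all }z\in\Z^n,\ p\in\{-1,1\}^n,\ j=1,\dots,n.
\end{equation}
We denote by $\Omega\subset\cX$ the closure of the set of all translates of the $2n$ configurations $\omega^{j,\pm}$. It contains the pure configurations.

\begin{Lemma}\label{L:Omega}
\begin{itemize}
\item[$(i)$] For every $z$ and $k$, the configurations $\pi\omega$, $\omega\in\Omega$, have at most $CL_k^4$ distinct restrictions to $\{|y-z|_\infty\le L_k/2\}$.
\item[$(ii)$] Suppose that $\omega\in\Omega$ is not pure and that, for some $\nu\in S^{n-1}$ and $M>0$, all sites with $\omega_z=\pm$ satisfy $\pm z\cdot\nu\ge-M$. Then we are in the flat case and $\nu\in\{\pm e_1,\dots,\pm e_n\}$.
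\end{itemize}
\end{Lemma}

\begin{proof}
For $(i)$ it is enough to count restrictions of translates of $\pi\omega^{j,\pm}$. By Lemma \ref{L:h} there are at most $27L_k^3$ shapes of the graph, and each has at most $CL_k$ vertical positions in which the interface meets the cube.

For $(ii)$ we may assume that $\omega$ is a limit of translates of $\omega^{n,+}$. Since $\omega$ is not pure, $\pi\omega$ is described as in Lemma \ref{L:omega} by a pointwise limit $h^*$ of functions $h(z_i'+\cdot)-c_i$. Every site on the graph of $h^*$ is within distance $6$ of a site labelled $+$ and of a site labelled $-$. So the graph lies in $\{|z\cdot\nu|\le M+6\}$. It follows that $\nu_n\ne0$ and that $h^*(z')+z'\cdot\nu'/\nu_n$ is bounded. In both cases $|h^*(L_ke_j)-h^*(0)|\le1$ for all $k$ and all $j<n$. Hence $\nu'=0$ and $h^*$ is bounded. In the rough case this is impossible, because $h^*$ inherits the lower bound on the oscillation in Lemma \ref{L:h}$(iii)$.
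\end{proof}

An arbitrary direction can be approximated by a staircase made of large pieces of these interfaces. We will use the weights
$$\rho(x)=\rho_R(x)=e^{-|x|/R},\qquad R\ge2,$$
which satisfy $|\nabla\rho|\le\rho/R$ and $\rho(x)\le e^{|x-y|/R}\rho(y)$.

\begin{Lemma}\label{L:stair}
Let $\nu\in S^{n-1}$ and let $p\in\{-1,1\}^n$ satisfy $p_j\nu_j\ge0$ for all $j$. For every large integer $r$, with $\kappa=\lfloor r^{1/3}\rfloor$, there are $\ell^r\in\cX$ and $\Gamma_r\subset\Z^n$ such that, with $C=C(n)$:
\begin{itemize}
\item[$(i)$] $\ell^r_z=\pm$ if $\pm z\cdot\nu>Cr$;
\item[$(ii)$] if $z\notin\Gamma_r$, then on $\{|y-z|_\infty\le\kappa\}$ the configuration $\ell^r$ coincides with a pure configuration or with a translate of some $\omega^{j,p_j}$;
\item[$(iii)$] $\sum_{z\in\Gamma_r}\rho_R(z)\le Cr^{-1/3}R^{n-1}$ for $R\ge r$.
\end{itemize}
\end{Lemma}

\begin{proof}
In this proof distances are taken in the norm $|\cdot|_\infty$. Let $\Sigma$ be the union of the cubes $rk+[0,r]^n$ with $k\in\Z^n$ and $k\cdot\nu>0$. Its boundary consists of faces $\Phi$ of these cubes, each with inner normal $p_je_j$ for some $j$. Let $\omega^\Phi$ be the translate of $\omega^{j,p_j}$ by the vertex of $\Phi$ with the smallest coordinates. Since $0\le h(z')\le\log(1+|z'|)$, the following holds for large $r$. At sites which project into $\Phi$ and are farther than $\kappa$ from it, $\omega^\Phi$ is $+$ on the inner side and $-$ on the outer side.

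Let $\Gamma$ be the union of the relative boundaries of the faces, and let $\tau(z)=\min\{\dist(z,\Gamma),r/2\}$. Consider the open cube with centre $z$ and radius $\tau(z)$. If it meets a face $\Phi$, then it projects into the relative interior of $\Phi$, and so it meets no other face. We may therefore define:
\begin{itemize}
\item $\ell^r_z=*$ if $\dist(z,\Gamma)\le2\kappa$;
\item $\ell^r_z=\omega^\Phi_z$ if $\dist(z,\Gamma)>2\kappa$ and $\dist(z,\Phi)\le\kappa$ for a face $\Phi$;
\item at the remaining sites, $\ell^r_z=+$ in $\Sigma$ and $\ell^r_z=-$ outside $\Sigma$.
\end{itemize}
If $\tau(z)>2\kappa$, then on the set of sites $y$ with $|y-z|_\infty<\tau(z)-\kappa$ and $\dist(y,\Gamma)>2\kappa$, the labels $\ell^r_y$ are those of a single $\omega^\Phi$ or of a pure configuration. This shows that $\ell^r\in\cX$. It also gives $(ii)$, with $\Gamma_r=\{z\,|\,\dist(z,\Gamma)\le3\kappa\}$.

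Property $(i)$ holds because $\partial\Sigma$ is within distance $Cr$ of $\nu^\perp$. Each cube of the grid contains at most $C\kappa^2r^{n-2}$ sites of $\Gamma_r$. The sum of $\sup\rho_R$ over the cubes within distance $Cr$ of $\nu^\perp$ is at most $C(R/r)^{n-1}$. This proves $(iii)$.
\end{proof}

\section{The potential}

We now turn configurations into smooth maps. The potential constructed in this section is $2\Z^n$-periodic, and we rescale it at the end of the paper.

\begin{Remark}\label{R:const}
We fix some constants. Let $\chi\in C^\infty(\R^n)$ be nonnegative, with $\{\chi>0\}=(-\frac34,\frac34)^n$ and $\sum_z\chi(x-z)=1$. Let $G$ be the fundamental solution of $1-m^{-2}\Delta$, and put $\gamma=G*\chi$. Recall that $G$ is positive, radially decreasing and of integral one. Moreover $G(y)=m^nG_1(my)$, where $G_1(y)$ is comparable to $|y|^{(1-n)/2}e^{-|y|}$ for $|y|\ge1$. Hence, for $x\in[-\frac34,\frac34]^n$ and large $m$,
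$$\gamma(x)\ge ce^{-m/4},\qquad\sum_{|z|_\infty\ge2}\gamma(x-z)\le\int_{|y|\ge1/2}G\le Ce^{-m/3},$$
with $c,C>0$ independent of $m$. So we can fix $m\ge2$, and then by continuity a cube $U=(-r_0,r_0)^n$ with $\frac34<r_0<1$, such that
\begin{equation}\label{eq:gamma}
\sum_{|z|_\infty\ge2}\gamma(x-z)<\tfrac14\gamma(x)\quad\hbox{for all }x\in U.
\end{equation}
We set $U_z=z+U$ and $\delta=\frac1{12}\inf_U\gamma$. Note that the sites $z$ with $x\in U_z$ are mutually adjacent.
\end{Remark}

Let $d=1+2^n\#\cB$ and $N=(n+1)d$. We index an orthonormal basis of $\R^d$ as $\varepsilon_0$ and $\varepsilon_{\alpha,c}$, with $\alpha\in\cB$ and $c\in(\Z/2\Z)^n$. Denoting by $[z]$ the parity class of $z$, put $\beta_z(\pm)=\pm\varepsilon_0$ and $\beta_z(\alpha)=\varepsilon_{\alpha,[z]}$. For $\ell\in\cX$ define
$$f_\ell=\sum_z\chi(\cdot-z)\beta_z(\ell_z),\qquad v_\ell=G*f_\ell,$$
$$s_\ell=(f_\ell,m^{-1}\nabla f_\ell),\qquad u_\ell=(v_\ell,m^{-1}\nabla v_\ell).$$
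Thus $u_\ell:\R^n\to\R^N$ solves $\Delta u_\ell=m^2(u_\ell-s_\ell)$, and the pure configurations give the constants $\a_\pm:=(\pm\varepsilon_0,0)$. The maps $u_\ell$ and all their derivatives are bounded uniformly in $\ell$, and
\begin{equation}\label{eq:local}
|\nabla^i(u_\ell-u_{\ell'})(x)|\le C_ie^{-t}\quad\hbox{if $\ell_z=\ell'_z$ for }|z-x|_\infty\le t.
\end{equation}
For $\xi\in\R^N=\R^d\times\R^{nd}$ let $\xi^0$, $\xi^{\alpha,c}$ be the coordinates of its first factor, and define the linear map
$$\Pi\xi=\Big(\xi^0,\big(\textstyle\sum_{\alpha\in\cB}\xi^{\alpha,c}\big)_{c}\Big).$$
Then $\Pi u_\ell=\Pi u_{\pi\ell}$ and $\Pi s_\ell=\Pi s_{\pi\ell}$. The labels near a point can be read from the value of $u_\ell$ at that point.

\begin{Lemma}\label{L:sep}
Let $x\in U_z$ and $\ell,\ell'\in\cX$. If $\ell_z=\pm$, then $\pm u_\ell^0(x)>8\delta$. If $\ell_z\ne\ell'_z$, then $|u_\ell(x)-u_{\ell'}(x)|>8\delta$. If $(\pi\ell)_z\ne(\pi\ell')_z$, then $|\Pi u_\ell(x)-\Pi u_{\ell'}(x)|>8\delta$.
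\end{Lemma}

\begin{proof}
If $\ell_z=\pm$, all sites $y$ with the opposite label satisfy $|y-z|_\infty\ge2$. By (\ref{eq:gamma}), $\pm u^0_\ell(x)\ge\frac34\gamma(x-z)\ge9\delta$. If $\ell_z=\alpha\in\cB$ and $\ell'_z\ne\alpha$, then $u_\ell^{\alpha,[z]}(x)\ge\gamma(x-z)$. On the other hand $u_{\ell'}^{\alpha,[z]}(x)\le\frac14\gamma(x-z)$, because the other sites of the class $[z]$ satisfy $|y-z|_\infty\ge2$. This proves the second statement. The third follows by the same argument applied to $\pi\ell$ and $\pi\ell'$.
\end{proof}

We associate a quadratic potential with each configuration. Put
$$I_z(\ell)=\int_{z+[0,1]^n}\Big(\tfrac12|\nabla f_\ell|^2+\sum_y\chi(x-y)b_y(\ell)\Big)dx,$$
$$\tilde H_z(\ell)=H_z(\ell)-b_z(\ell)+2^{-n}\sum_{y\in z+\{0,1\}^n}b_y(\ell).$$
Both quantities are determined by the labels of the block at $z$ and vanish if none of these is in $\cB$. Otherwise $\tilde H_z\ge2^{-n}$. So we can fix $T>0$ with $T\tilde H_z\ge I_z$ for all $z$ and $\ell$. Take a nonnegative $\varphi\in C_c^\infty((\frac14,\frac34)^n)$ of integral one, and define
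$$c_\ell(x)=\sum_y\chi(x-y)b_y(\ell)+\sum_z\varphi(x-z)\big(T\tilde H_z(\ell)-I_z(\ell)\big),$$
$$W_\ell(x,\xi)=\tfrac{m^2}2|\xi-s_\ell(x)|^2+c_\ell(x).$$
The function $W_\ell(x,\cdot)$ is nonnegative and depends only on the labels $\ell_z$ with $x\in U_z$. The density $k_\ell=\frac12|\nabla f_\ell|^2+c_\ell\ge0$ satisfies
\begin{equation}\label{eq:k}
\int_{z+[0,1]^n}k_\ell\,dx=T\tilde H_z(\ell).
\end{equation}
The next identity expresses the cancellation of the interaction between the tails.

\begin{Lemma}\label{L:id}
Let $V_\ell=\frac1{2m^2}(\nabla^2v_\ell\,\nabla v_\ell+\Delta v_\ell\,\nabla v_\ell)$, summed over the components of $v_\ell$. If $u=u_\ell+w$ is Lipschitz, then
\begin{equation}\label{eq:id}
\tfrac12|\nabla u|^2+W_\ell(x,u)=k_\ell+\tfrac12|\nabla w|^2+\tfrac{m^2}2|w|^2+\div(V_\ell+w\cdot\nabla u_\ell).
\end{equation}
Moreover $|V_\ell(x)|+|\nabla u_\ell(x)|^2\le C\sum_zb_z(\ell)e^{-|x-z|}$.
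\end{Lemma}

\begin{proof}
Write $v=v_\ell$. Since $f_\ell=v-m^{-2}\Delta v$,
\begin{align*}
\tfrac12|\nabla u_\ell|^2+\tfrac{m^2}2|u_\ell-s_\ell|^2&=\tfrac12|\nabla v|^2+\frac{|\nabla^2v|^2+|\Delta v|^2}{2m^2}+\frac{|\nabla\Delta v|^2}{2m^4},\\
\tfrac12|\nabla f_\ell|^2&=\tfrac12|\nabla v|^2-\frac{\nabla v\cdot\nabla\Delta v}{m^2}+\frac{|\nabla\Delta v|^2}{2m^4}.
\end{align*}
The difference of the right hand sides is $\div V_\ell$, which is (\ref{eq:id}) for $w=0$. In general, the terms linear in $w$ are
$$\nabla u_\ell\cdot\nabla w+m^2(u_\ell-s_\ell)\cdot w=\div(w\cdot\nabla u_\ell).$$
Finally, $f_\ell$ is constant near $x$ unless $x\in U_z$ for some $z$ with $b_z(\ell)=1$. The estimate then follows from $\nabla^iv=G*\nabla^if_\ell$, $i=1,2$.
\end{proof}

We glue the functions $W_\ell$ into one potential. Consider the uniformly Lipschitz functions
$$d_{z,\alpha}(x,\xi)=\min_{\ell\in\cX,\ \ell_z=\alpha}|\xi-u_\ell(x)|\quad(\alpha\in\cA),\qquad d_0(x,\xi)=\min_{\ell\in\cX}|\xi-u_\ell(x)|.$$
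On the open set $\{d_0<4\delta\}$ put $\overline W(x,\xi)=W_\ell(x,\xi)$, where $\ell$ is any configuration with $|\xi-u_\ell(x)|<4\delta$. By Lemma \ref{L:sep} the value does not depend on this choice. Since the same $\ell$ can be used near a given point, $\overline W$ is smooth. It is $2\Z^n$-periodic in $x$.

Let $\theta(x,\xi)\in[0,1]$ be smooth and $2\Z^n$-periodic in $x$, equal to $1$ on $\{d_0\le\delta\}$ and supported in $\{d_0<2\delta\}$. Fix $\Lambda_0$ such that $W_\ell\le m^2|\xi|^2+\Lambda_0$ for all $\ell$. For a constant $\Lambda>0$, to be chosen in Lemma \ref{L:read}, set
$$W_0=\theta\,\overline W+(1-\theta)(m^2|\xi|^2+\Lambda_0+\Lambda),\qquad\cL_0(u)=\tfrac12|\nabla u|^2+W_0(x,u).$$

\begin{Remark}\label{R:wells}
Using the pure configurations we see that $W_0=\frac{m^2}2|\xi-\a_\pm|^2$ for $|\xi-\a_\pm|\le\delta$. Also $W_0-m^2|\xi|^2$ is constant for large $|\xi|$. If $W_0(x,\xi)=0$, then $\xi=s_\ell(x)$ and $c_\ell(x)=0$ for some $\ell$. In that case the sites with $\chi(x-z)>0$ are all labelled $+$ or all labelled $-$. Since $\nabla\chi=0$ wherever $\chi=0$, we get $s_\ell(x)=\a_\pm$. Hence $W_0$ satisfies $(W_2)$ and $(W_3)$.
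\end{Remark}

Every map, however far from the family $u_\ell$, can be assigned a configuration with a controlled error in the energy.

\begin{Lemma}\label{L:read}
If $\Lambda$ is large enough, then for every bounded Lipschitz map $u:\R^n\to\R^N$ there is $\ell\in\cX$ such that, for all $R\ge2$,
\begin{equation}\label{eq:read}
\int\rho\,\big(W_0(x,u)-W_\ell(x,u)\big)\,dx\ge-\tfrac14\int\rho\,|\nabla(u-u_\ell)|^2dx.
\end{equation}
If $u-u_\omega$ has compact support for some $\omega\in\cX$, then $\ell=\omega$ outside a finite set and (\ref{eq:read}) also holds with $\rho\equiv1$.
\end{Lemma}

\begin{proof}
The constants in this proof do not depend on $\Lambda$, $u$ or $R$. Let
$$Z=\{x\,|\,d_0(x,u(x))\ge2\delta\},\qquad\mu_z=\int_{U_z\cap Z}(1+|\nabla u|)\,dx,$$
$$U_{z,\alpha}=\{x\in U_z\,|\,d_{z,\alpha}(x,u(x))<2\delta\}.$$
By Lemma \ref{L:sep} the open sets $U_{z,\alpha}$, $\alpha\in\cA$, form a partition of $U_z\setminus Z$. Choose a label $\alpha_z$ for which $|U_{z,\alpha}|$ is largest, and consider on $U_z$ the function
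$$\zeta(x)=\max\Big\{0,\min\Big\{1,\,2-\frac{d_{z,\alpha_z}(x,u(x))}{2\delta}\Big\}\Big\}.$$
It equals $1$ on $U_{z,\alpha_z}$ and, by Lemma \ref{L:sep}, it equals $0$ on $U_{z,\alpha}$ for $\alpha\ne\alpha_z$. Hence $\int_{U_z}|\nabla\zeta|\le C\mu_z$. If $\bar\zeta$ is the mean of $\zeta$, the Poincar\'e inequality gives, for $\alpha\ne\alpha_z$,
$$|U_{z,\alpha}|\le\bar\zeta\,|U_{z,\alpha}|+(1-\bar\zeta)|U_{z,\alpha_z}|\le\int_{U_z}|\zeta-\bar\zeta|\le C\mu_z.$$
Therefore $|U_z\setminus U_{z,\alpha_z}|\le C\mu_z$.

Suppose that $z,y$ are adjacent, $\alpha_z=+$ and $\alpha_y=-$. Then $U_{z,+}\cap U_{y,-}=\emptyset$, since otherwise Lemma \ref{L:sep} would produce an element of $\cX$ carrying both labels. It follows that $2^{-n}\le|U_z\cap U_y|\le C(\mu_z+\mu_y)$. We put $\ell_z=*$ at all sites which belong to such a pair, and $\ell_z=\alpha_z$ elsewhere. Then $\ell\in\cX$ and
\begin{equation}\label{eq:wrong}
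|U_z\setminus U_{z,\ell_z}|\le C\sum_{|y-z|_\infty\le1}\mu_y\quad\hbox{for all }z.
\end{equation}

Let $Y=\bigcup_z(U_z\setminus U_{z,\ell_z})\setminus Z$. On $Z$ we have $W_0(x,u)-W_\ell(x,u)\ge\Lambda$. Outside $Y\cup Z$ we have $\overline W(x,u)=W_\ell(x,u)$, so that $W_0(x,u)\ge W_\ell(x,u)$. On $Y$ we have $|u|\le C$, and thus $W_0(x,u)-W_\ell(x,u)\ge-C$. By (\ref{eq:wrong}) and the boundedness of $\nabla u_\ell$,
$$\int\rho\,(W_0-W_\ell)(x,u)\,dx\ge\Lambda\int_Z\rho\,dx-C_1\int_Z\rho\,\big(1+|\nabla(u-u_\ell)|\big)\,dx.$$
This gives (\ref{eq:read}) with $\Lambda=C_1+C_1^2$.

Finally, if $u=u_\omega$ outside a compact set, then $U_{z,\omega_z}=U_z$ for all but finitely many $z$. So $\ell=\omega$ outside a finite set, the sets $Y$ and $Z$ are bounded, and the same argument applies with $\rho\equiv1$.
\end{proof}

We fix this value of $\Lambda$. Setting $\cH_R(\ell)=\sum_z\rho_R(z)H_z(\ell)$, we can now compare the continuous and the discrete energies.

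\begin{Proposition}\label{P:sim}
Let $R$ be large enough.
\begin{itemize}
\item[$(i)$] For every $\ell\in\cX$, $\ \int\rho\,\cL_0(u_\ell)\,dx\le(T+C/R)\,\cH_R(\ell)$.
\item[$(ii)$] If $u$ and $\ell$ are as in Lemma \ref{L:read}, then
$$\int\rho\,\cL_0(u)\,dx\ge(T-C/R)\,\cH_R(\ell)+\int\rho\,|u-u_\ell|^2dx.$$
\item[$(iii)$] If in addition $u-u_\omega\in C_c^\infty$ for some $\omega\in\cX$, then
$$\int\big(\cL_0(u)-\cL_0(u_\omega)\big)\,dx\ge T\sum_z\big(H_z(\ell)-H_z(\omega)\big).$$
\end{itemize}
\end{Proposition}

\begin{proof}
By (\ref{eq:k}) and the inequality $b_z\le H_z$, the integral $\int\rho\,k_\ell$ differs from $T\cH_R(\ell)$ by at most $CR^{-1}\cH_R(\ell)$. By Lemma \ref{L:id},
$$\Big|\int\rho\,\div(V_\ell+w\cdot\nabla u_\ell)\,dx\Big|\le\frac CR\Big(\cH_R(\ell)+\int\rho\,|w|^2dx\Big).$$
Since $W_0(x,u_\ell)=W_\ell(x,u_\ell)$, $(i)$ follows from (\ref{eq:id}) with $w=0$. Since $m\ge2$, $(ii)$ follows from (\ref{eq:id}) and (\ref{eq:read}).

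For $(iii)$, subtract from (\ref{eq:id}) the same identity written for $\omega$ with $w=0$. By (\ref{eq:local}), the maps $w=u-u_\ell$ and $V_\ell-V_\omega$ decay exponentially together with their derivatives, so the divergences integrate to zero. By (\ref{eq:k}), $\int(k_\ell-k_\omega)=T\sum_z(H_z(\ell)-H_z(\omega))$. We conclude by (\ref{eq:read}) with $\rho\equiv1$.
\end{proof}

It remains to single out the configurations in $\Omega$. Fix $R_1>\sup_\ell\|u_\ell\|_\infty$. Since $\Omega$ is compact and translation invariant, the set of pairs $(x,\xi)$ such that
$$\Pi\xi\in\{\Pi u_\omega(x)\,|\,\omega\in\Omega\},\quad\hbox{or}\quad\min_\pm|\xi-\a_\pm|\le\delta,\quad\hbox{or}\quad|\xi|\ge R_1,$$
is closed and $2\Z^n$-periodic in $x$. It is therefore the zero set of a smooth function $\psi\ge0$ with the same periodicity. Our potential is
$$W=W_0+\psi.$$
By Remark \ref{R:wells} it satisfies $(W_2)$ and $(W_3)$, and moreover
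\begin{equation}\label{eq:quad}
C^{-1}\min_\pm|\xi-\a_\pm|^2\le W(x,\xi)\le C\min_\pm|\xi-\a_\pm|^2.
\end{equation}

The function $\psi$ only tests one point at a time, and the element of $\Omega$ that it detects could change from point to point. We exclude this by means of Lemma \ref{L:Omega}$(i)$ and of the inequality of Yu. A. Brudnyi and M. I. Ganzburg \cite{BG}: if $B\subset\R^n$ is a ball, $E\subset B$ has positive measure and $Q$ is a real polynomial of degree at most $j$, then
\begin{equation}\label{eq:remez}
\sup_B|Q|\le\Big(\frac{4n|B|}{|E|}\Big)^j\sup_E|Q|.
\end{equation}

\begin{Lemma}\label{L:select}
If $\ell\in\cX$ is not pure and $\psi(x,u_\ell(x))=0$ for all $x$, then $\pi\ell=\pi\omega$ for some $\omega\in\Omega$.
\end{Lemma}

\begin{proof}
Choose $z$ with $\ell_z\in\cB$, and put $g_\omega=\Pi u_\ell-\Pi u_\omega$. By Lemma \ref{L:sep} we have $|u_\ell-\a_\pm|>8\delta$ on $U_z$. So for each $x\in U_z$ there is $\omega\in\Omega$ with $g_\omega(x)=0$.

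Fix $j\ge1$. For large $k$ let $B$ be the ball with centre $z$ and radius $\tau=L_k^{-4j-1}$. By Lemma \ref{L:Omega}$(i)$ and (\ref{eq:local}), there are at most $CL_k^4$ elements $\omega\in\Omega$ such that the corresponding sets $\{|g_\omega|\le Ce^{-L_k/2}\}$ cover $B$. For one of these elements, say $\omega_k$, the set fills a fraction at least $(CL_k^4)^{-1}$ of $B$.

The Taylor polynomial $Q$ of degree $j$ of $g_{\omega_k}$ at $z$ satisfies $|g_{\omega_k}-Q|\le C_j\tau^{j+1}$ on $B$. Applying (\ref{eq:remez}) to its components, we obtain for $i\le j$
$$|\nabla^ig_{\omega_k}(z)|\le C_j\tau^{-j}\sup_B|Q|\le C_jL_k^{4j}\big(\tau^{-j}e^{-L_k/2}+\tau\big).$$
The right hand side tends to zero as $k\to\infty$. We now use the compactness of $\Omega$ and (\ref{eq:local}), first letting $k\to\infty$ and then $j\to\infty$. We find $\omega\in\Omega$ such that $g_\omega$ vanishes to infinite order at $z$.

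The set of points where $g_\omega$ vanishes to infinite order is closed. Near any such point $|g_\omega|<8\delta$, so $\Pi s_\ell=\Pi s_\omega$ there by Lemma \ref{L:sep}. Thus $\Delta g_\omega=m^2g_\omega$ near the point, and $g_\omega$, being analytic, vanishes in a neighbourhood of it. The set is therefore also open, and $g_\omega\equiv0$. By Lemma \ref{L:sep}, $\pi\ell=\pi\omega$.
\end{proof}

\section{Entire minimizers}

In this section $\cL=\cL_0+\psi$ is the energy density of the potential just constructed. We start with existence.

\begin{Proposition}\label{P:exist}
For $\omega=\omega^{j,\pm}$ the map $u_\omega$ is a minimizer.
\end{Proposition}

\begin{proof}
Let $u-u_\omega\in C_c^\infty$, let $\ell$ be given by Lemma \ref{L:read}, and choose $p$ with $p_j=\pm1$ according to the sign in $\omega^{j,\pm}$. We have $\psi(x,u)\ge0=\psi(x,u_\omega)$. By Proposition \ref{P:sim}$(iii)$, (\ref{eq:ren}) and (\ref{eq:cal}),
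$$\int\big(\cL(u)-\cL(u_\omega)\big)\,dx\ge T\sum_zp\cdot\div(S_\ell-S_\omega)(z).$$
The sum is zero because $S_\ell-S_\omega$ has finite support.
\end{proof}

Conversely, let $u$ be any minimizer. By elliptic estimates $u$ is smooth with bounded gradient. Its minimality can be expressed in terms of the weights $\rho_R$.

\begin{Lemma}\label{L:comp}
If $v$ is smooth and bounded with bounded gradient, then for all $R\ge2$
$$\int\rho\,\cL(u)\,dx\le\int\rho\,\cL(v)\,dx+\frac CR\int\rho\,\big(\cL(u)+\cL(v)+|u-v|^2\big)\,dx,$$
where $C$ depends only on $W$.
\end{Lemma}

\begin{proof}
For $t>0$ let $\eta\in C_c^\infty(B_{t+1})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_t$ and $|\nabla\eta|\le2$. Comparing $u$ with $u+\eta(v-u)$ and using (\ref{eq:quad}), we get
$$\int_{B_t}\cL(u)\le\int_{B_t}\cL(v)+C\int_{B_{t+1}\setminus B_t}\big(\cL(u)+\cL(v)+|u-v|^2\big).$$
Multiply by $R^{-1}e^{-t/R}$ and integrate over $t>0$.
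\end{proof}

Comparison with the staircases shows that a plane-like minimizer is, on average, of the form $u_\ell$ and does not feel $\psi$.

\begin{Lemma}\label{L:zero}
Let $u$ be a plane-like minimizer in the direction $\nu$, and let $\ell$ be given by Lemma \ref{L:read}. Then
$$\lim_{R\to\infty}R^{1-n}\int\rho_R\,\big(|u-u_\ell|^2+\psi(x,u)\big)\,dx=0.$$
\end{Lemma}

\begin{proof}
Take $p$ and $\ell^r$ as in Lemma \ref{L:stair}, put $v=u_{\ell^r}$, and let $R\ge r$ be large. Below, $C$ is independent of $r$ and $R$, and $C_r$ is independent of $R$.

By Lemma \ref{L:stair}$(i)$ and (\ref{eq:local}), we have $|v-\a_\pm|\le\delta$ for $\pm x\cdot\nu>Cr$. So $\psi(x,v)$ vanishes outside a slab of width $Cr$, and the same is true of $H_z(\ell^r)$. If $z\notin\Gamma_r$, then Lemma \ref{L:stair}$(ii)$ and (\ref{eq:cal}) give $H^p_z(\ell^r)=0$. For such $z$ we also have $\psi(x,v(x))\le Ce^{-\kappa}$ when $|x-z|_\infty\le1$, by (\ref{eq:local}) and because $\psi$ is Lipschitz. Using Lemma \ref{L:stair}$(iii)$ we obtain
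\begin{equation}\label{eq:small}
\sum_z\rho(z)H^p_z(\ell^r)+\int\rho\,\psi(x,v)\,dx\le C(r^{-1/3}+re^{-\kappa})R^{n-1}\le Cr^{-1/3}R^{n-1}.
\end{equation}
Moreover $\cH_R(\ell^r)\le C_rR^{n-1}$, and hence $\int\rho\,\cL(v)\le C_rR^{n-1}$ by Proposition \ref{P:sim}$(i)$.

Outside a slab, $u(x)$ and $v(x)$ have the same nearest well, by (\ref{eq:plane}). So (\ref{eq:quad}) yields
$$\int\rho\,|u-v|^2dx\le C\int\rho\,\cL(u)\,dx+C_rR^{n-1}.$$
We insert this in Lemma \ref{L:comp} and absorb the term $CR^{-1}\int\rho\,\cL(u)$ on the left. Using also Proposition \ref{P:sim}$(ii)$, we find
\begin{equation}\label{eq:apriori}
\int\rho\,\big(\cL(u)+|u-v|^2+|u-u_\ell|^2\big)\,dx+\cH_R(\ell)\le C_rR^{n-1}.
\end{equation}
With this bound, Lemma \ref{L:comp} and Proposition \ref{P:sim} give
\begin{equation}\label{eq:main}
\int\rho\,\big(|u-u_\ell|^2+\psi(x,u)\big)\,dx\le T\big(\cH_R(\ell^r)-\cH_R(\ell)\big)+\int\rho\,\psi(x,v)\,dx+C_rR^{n-2}.
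\end{equation}
By (\ref{eq:ren}),
$$\cH_R(\ell^r)-\cH_R(\ell)\le\sum_z\rho(z)H^p_z(\ell^r)+\sum_z\rho(z)\,p\cdot\div(S_{\ell^r}-S_\ell)(z).$$
Summation by parts, Lemma \ref{L:sep} and (\ref{eq:apriori}) bound the last sum by
$$\frac CR\sum_{z:\ \ell_z\ne\ell^r_z}\rho(z)\le\frac CR\int\rho\,|u_\ell-v|^2dx\le C_rR^{n-2}.$$
By (\ref{eq:small}), the right hand side of (\ref{eq:main}) is then at most $Cr^{-1/3}R^{n-1}+C_rR^{n-2}$. We let $R\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{Proposition}\label{P:non}
If there is a plane-like minimizer in the direction $\nu$, then we are in the flat case and $\nu\in\{\pm e_1,\dots,\pm e_n\}$.
\end{Proposition}

\begin{proof}
Let $u$ and $\ell$ be as in Lemma \ref{L:zero}, and let $\mathcal P=\{z\in2\Z^n\,|\,|z\cdot\nu|\le2n\}$. Then $\sum_{z\in\mathcal P}\rho_R(z)\ge cR^{n-1}$ with $c>0$. On the other hand, for each fixed $k$, Lemma \ref{L:zero} gives
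$$\sum_{z\in\mathcal P}\rho_R(z)\int_{B_k(z)}\big(|u-u_\ell|^2+\psi(x,u)\big)\,dx=o(R^{n-1})\quad\hbox{as }R\to\infty.$$
So there is $z_k\in\mathcal P$ for which the integral over $B_k(z_k)$ is less than $1/k$.

Along a subsequence, the configurations $\ell_{z_k+\cdot}$ converge to some $\ell^*\in\cX$. Since $z_k\in2\Z^n$, the maps $u_\ell(z_k+\cdot)$ converge locally uniformly to $u_{\ell^*}$. Hence $u(z_k+\cdot)\to u_{\ell^*}$ in $L^2_{loc}$ and $\psi(x,u_{\ell^*}(x))\equiv0$. Passing to the limit in (\ref{eq:plane}), we also get
$$\pm u^0_{\ell^*}(x)\ge0\quad\hbox{for }\pm x\cdot\nu>M+2n.$$
In particular $\ell^*$ is not pure, and by Lemma \ref{L:select} we have $\pi\ell^*=\pi\omega$ for some $\omega\in\Omega$. By the first statement of Lemma \ref{L:sep}, the sites with $\omega_z=\pm$ satisfy $\pm z\cdot\nu\ge-(M+2n)$. The conclusion follows from Lemma \ref{L:Omega}$(ii)$.
\end{proof}

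To finish, we replace $W(x,\xi)$ by $4W(2x,\xi)$, which satisfies $(W_1)$-$(W_3)$. Its minimizers are the maps $u(2x)$ with $u$ a minimizer for $W$, and the directions of plane-like minimizers are unchanged.

In the flat case, by (\ref{eq:local}), the minimizer $u_{\omega^{j,\pm}}$ of Proposition \ref{P:exist} is plane-like in the direction $\pm e_j$. Proposition \ref{P:non} excludes all other directions, which proves Theorem \ref{T:flat}.

In the rough case, Proposition \ref{P:non} excludes every direction. If the construction is carried out with $\lambda(t/2)$ in place of $\lambda(t)$, then Lemma \ref{L:h}$(i)$ and (\ref{eq:local}) show that the minimizer $u_{\omega^{j,+}}(2x)$ tends to $\a_\pm$ as $\pm x_j-\lambda(|x|)\to+\infty$. This proves Theorem \ref{T:main}.

\end{document}
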